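# Approximate Backstepping Kernels and the Sharp Threshold for Causal Stabilization of Time-Varying Reaction–Diffusion PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backstepping designs for the boundary-controlled equation $u_t=u_{xx}+\lambda(x,t)u$ assume that $\lambda$ is of Gevrey order at most two in time. For rougher coefficients, the available boundary controllers need slow variation or future values of $\lambda$. We determine how much time regularity a controller needs when it cannot see the future. Let $a_n/n\ge1$ be nondecreasing, and consider all coefficients with $|\partial_t^n\lambda|\le Ba_n^{2n}$. We prove that these plants can be stabilized causally for every $B$ *if and only if* $\sum_n 1/a_n=\infty$. When the series diverges, an exact backstepping transformation need not exist. Approximate kernels, which may be produced by a DeepONet, nevertheless give *global exponential stability* at any prescribed rate. When the series converges, *every causal controller* has an unbounded trajectory for some smooth coefficient in the class. In particular, causal stabilization is possible in Gevrey order two and impossible in every higher order.

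**Keywords:** PDE backstepping, time-varying systems, causality, Denjoy–Carleman classes, neural operators

## 1. Introduction

Parabolic PDEs with coefficients that vary in space and time arise whenever a nonlinear diffusion process is linearized along a moving trajectory. Examples include transitions between flow regimes [1] and tracking in reaction–diffusion processes [2]. If the coefficient is driven by the environment, the controller can measure its past but not its future.

### 1.1 Control of time-varying parabolic PDEs

Colton [3] constructed Volterra transformations for parabolic equations whose coefficients are analytic in time, and Smyshlyaev and Krstic [4] gave backstepping controllers for time-dependent reactivity. Vazquez, Trélat and Coron [1] and Meurer and Kugi [2] extended the method to Gevrey coefficients. Coupled systems are treated in [5], and [6] is a survey. These constructions do not go beyond Gevrey order two, and Kannai [7] showed that the kernel equation can be unsolvable for a smooth coefficient. The recent neural operator design [8] approximates the exact time-varying kernel and keeps the Gevrey assumption.

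Other methods trade regularity for a different hypothesis. The gain scheduling of Karafyllis, Espitia and Krstic [9] uses frozen kernels and requires slow variation. Riccati feedback uses the future of the coefficient, while oblique projection feedback uses actuators spread through the domain [10]. If the future is known, every bounded coefficient is admissible, because the plant is null controllable [11].

To our knowledge, it has remained open whether the Gevrey assumption is a limitation of backstepping or of feedback itself. The closest obstruction we know is due to Huang and Liu [12], who showed that a stochastic heat equation can fail to be null controllable with one adapted control. There the uncertainty is a Brownian motion. Here the plant is deterministic, its coefficient is smooth and is measured exactly, and even boundedness fails.

### 1.2 Contributions

Our starting point is the idea used by Wang, Diagne and Krstic [13] for $2\times2$ hyperbolic systems, following [14]. They insert approximate kernels into the backstepping transformation and treat the mismatch as a perturbation of the target system. In [13] this saves computation. We use it where there is no exact kernel to compute. The paper has two results.

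- **Stabilization when $\sum1/a_n=\infty$ (Theorem 2).** We use the kernels of a causally filtered coefficient. A more accurate filter enlarges the kernel bounds, so the mismatch is not uniformly small, as it is in [13]. We let the accuracy increase toward the actuator and compensate the mismatch through the boundary. The required accuracy solves an ODE, which is free of blow-up exactly when the series diverges. The result covers classes strictly larger than Gevrey two, with no smallness assumption.

- **Impossibility when $\sum1/a_n<\infty$ (Theorem 3).** We construct smooth coefficients that no causal controller can handle. The controller may be nonlinear, discontinuous or adaptive, and it may act in any way outside a given subinterval.

***Organization of paper:*** Section 2 states the problem. Sections 3 and 4 construct the approximate kernels and prove stabilization. Section 5 proves the converse. Sections 6 and 7 contain examples and conclusions.

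***Notation:*** $\|\cdot\|$ is the norm of $L^2(0,1)$, and $\|\cdot\|_2$ is that of $L^2((0,1)\times(0,\infty))$. We set $\|w\|_{\mathcal Z}=\sup_t\|w(t)\|+\|w\|_2$ and $\|V\|_{2,\infty}=\|V\|_{L^2(0,\infty)}+\|V\|_{L^\infty(0,\infty)}$. The triangle $\{0\le y\le x\le1\}$ is $\mathcal T$. Unless stated otherwise, $c$ and $C$ are positive absolute constants.

## 2. Preliminaries and problem statement

**Preliminaries.** The plant is
$$u_t=u_{xx}+\lambda(x,t)u,\qquad u(0,t)=0,\qquad u(1,t)=U(t),\qquad u(\cdot,0)=u_0\in L^2(0,1).\tag{1}$$
Throughout, $a=(a_n)_{n\ge1}$ is a sequence with $a_1\ge1$ and $a_n/n$ nondecreasing, and $a_0=1$. For $B>0$, the class $\mathcal A(a,B)$ consists of the measurable functions $\lambda:[0,1]\times\mathbb R\to\mathbb R$ that are smooth in $t$ and satisfy
$$|\partial_t^n\lambda(x,t)|\le Ba_n^{2n}\qquad(n\ge0).\tag{2}$$

Solutions are mild solutions in $C([0,\infty);L^2)$. The problem $w_t=w_{xx}+F$, $w(0,t)=0$, $w(1,t)=V(t)$ has the solution
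$$w(t)=e^{t\Delta}w_0+\int_0^te^{(t-s)\Delta}F(s)\,ds+\int_0^tb(t-s)V(s)\,ds.\tag{3}$$
Here $\Delta$ is the Dirichlet Laplacian and $b(t)=\sum_n2\pi n(-1)^{n+1}e^{-n^2\pi^2t}\sin(n\pi\,\cdot)$. Since $\|b(t)\|\le Ct^{-3/4}e^{-t}$,
$$\|w\|_{\mathcal Z}\le C\big(\|w_0\|+\|F\|_2+\|V\|_{2,\infty}\big).\tag{4}$$
Also, $w\in C([0,T];L^2)$ depends continuously on $(w_0,F,V)\in L^2\times L^2\times L^5(0,T)$.

### 2.1 Backstepping with a time-varying coefficient

Let $\mathcal P=\partial_t-\partial_x^2$ and $(Ku)(x,t)=\int_0^xk(x,y,t)u(y,t)\,dy$. The operators $L$ and $\hat K$ are defined in the same way from kernels $l$ and $\hat k$. If $k$ and $u$ are smooth and $u(0,t)=0$, integration by parts gives
$$\mathcal PKu-K\mathcal Pu=\int_0^x(k_t-k_{xx}+k_{yy})u\,dy-2u(x,t)\frac{d}{dx}k(x,x,t)-k(x,0,t)u_x(0,t).\tag{5}$$
The kernel equations for a coefficient $\bar\lambda$ are
$$\begin{gathered}k_{xx}-k_{yy}=(\partial_t+\bar\lambda(y,t))k,\qquad l_{xx}-l_{yy}=(\partial_t-\bar\lambda(x,t))l,\\ k=l=0\ \text{ at }y=0,\qquad k=l=-\tfrac12\int_0^x\bar\lambda(z,t)\,dz\ \text{ at }y=x.\end{gathered}\tag{6}$$
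By (5), they imply
$$\mathcal P(I-K)=(I-K)(\mathcal P-\bar\lambda),\qquad(\mathcal P-\bar\lambda)(I+L)=(I+L)\mathcal P.\tag{7}$$
Integration along characteristics turns the problem for $k$ into
$$k(x,y,t)=-\frac12\int_{(x-y)/2}^{(x+y)/2}\bar\lambda(z,t)\,dz+\frac12\iint_{\Sigma(x,y)}\big(\partial_t+\bar\lambda(y',t)\big)k(x',y',t)\,dx'dy',\tag{8}$$
where $\Sigma(x,y)=\{0\le x'-y'\le x-y\le x'+y'\le x+y\}$. The equation for $l$ is the same, with $-\bar\lambda(x',t)$ in place of $\bar\lambda(y',t)$. On $\Sigma(x,y)$ we have $0\le y'\le x'\le x$ and $|y'-y|\le x-x'$.

### 2.2 Causal filters

The next lemma combines the classical construction of bump functions by infinite convolution [15, §1.3] with the filter sharpening of Kaiser and Hamming [16].

**Lemma 1 [causal filters of high order].** *For each integer $N\ge1$ and each $\tau>0$ there is a function $G=G_{N,\tau}$ of Gevrey order $3/2$, supported in $[0,2N/\tau]$, with the following properties. If $f$ has bounded derivatives of orders $0,\dots,N$, then*
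$$\|\partial^m(f-G*f)\|_\infty\le16^N\tau^{m-N}\|\partial^Nf\|_\infty\qquad(0\le m\le N),\tag{9}$$
$$\|\partial^m(G*f)\|_\infty\le8^N\big(6\tau(m/N)^{3/2}\big)^{m-N}\|\partial^Nf\|_\infty\qquad(m>N).\tag{10}$$
*The Fourier transform $\mathsf G(\omega)=\int G(t)e^{-i\omega t}dt$ satisfies*
$$|1-\mathsf G(\omega)|\le\min\{16,\,8|\omega|/\tau\}^N,\qquad|\mathsf G(\omega)|\le\exp\big(CN-cN|\omega/\tau|^{2/3}\big).\tag{11}$$

**Proof.** Let $\chi$ be the infinite convolution of the uniform probability densities on $[0,j^{-3/2}/3]$, $j\ge1$. It is a probability density supported in $[0,1]$, with $\chi\le3$ and $\|\chi^{(m)}\|_{L^1}\le(6m^{3/2})^m$. Hence its Fourier transform is bounded by $Ce^{-c|\omega|^{2/3}}$. Let $X$ be convolution with $\tau\chi(\tau\,\cdot)$. Then
$$\|(I-X)f\|_\infty\le\min\{2\|f\|_\infty,\ \|f'\|_\infty/\tau\}.$$

Expand $I=(X+(I-X))^{2N-1}$, and let $G*$ be the sum of the terms with at least $N$ factors $X$. Then
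$$G*=X^NQ_1,\qquad I-G*=(I-X)^NQ_2,$$
where $Q_1$ and $Q_2$ are convolutions with measures of total variation at most $8^N$. This gives (11).

For (9), use the bound $\|f'\|_\infty/\tau$ for $N-m$ factors $I-X$, and the bound $2\|f\|_\infty$ for the others. For (10), put $N$ derivatives on $f$ and distribute the rest evenly over the $N$ factors $X$. Each factor receives at most $m/N$ of them. ∎

**Problem statement.** A *causal controller* is any rule that assigns to $(u_0,\lambda)$ an input $U\in L^\infty_{\rm loc}[0,\infty)$, such that two coefficients that agree for $t\le T$ produce the same input on $(0,T)$. This includes every feedback law with a well-posed closed loop that uses present and past values of $u$ and $\lambda$. We ask for which sequences $a$ the class $\mathcal A(a,B)$ can be stabilized by a causal controller for every $B$.

## 3. Accuracy and Size of the Approximate Kernels

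In Sections 3 and 4 we assume that $\sum1/a_n=\infty$.

### 3.1 The filtered coefficient

Let $\alpha:[1,\infty)\to[1,\infty)$ be the piecewise linear interpolation of $a_n/n$. Let $A\ge1$ be a constant, to be fixed in Section 4. Define $\psi$ by
$$\psi'=\rho\psi,\qquad\rho=300A^{1/4}\alpha(A\psi),\qquad\psi(0)=\psi_0:=1+4\sqrt B.\tag{12}$$
Since $s\alpha(s)\le a_{n+1}$ on $[n,n+1]$, we have $\int^\infty ds/(s\alpha(s))=\infty$. Hence $\psi$ exists on all of $[0,1]$. This is the only use of the divergence of the series. The functions $\psi$ and $\rho$ are nondecreasing and at least $1$, and $Be^{-\psi_0}\le1/8$.

Set
$$N(x)=\lfloor A\psi(x)\rfloor,\qquad\tau(x)=50a_{N(x)}^2,\qquad\bar\lambda(x,\cdot)=G_{N(x),\tau(x)}*\lambda(x,\cdot).\tag{13}$$
Only finitely many filters occur in (13), and each is supported in $[0,1]$.

**Lemma 2.** *Let $R=2800\sqrt{A\psi}\,\alpha(A\psi)^2$. For $\lambda\in\mathcal A(a,B)$ and $m\ge0$,*
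$$|\lambda-\bar\lambda|\le Be^{-(A-1)\psi(x)},\tag{14}$$
$$|\partial_t^m\bar\lambda|\le2B\,(m!)^{3/2}\big(R(x)/2\big)^m.\tag{15}$$

**Proof.** Fix $x$ and put $r=\sqrt N\alpha(N)^2$. Then $\tau=50N^{3/2}r$ and $1400r\le R/2$.

Let $m\le N$. By (9) and $16/50<1/e$,
$$|\partial_t^m(\lambda-\bar\lambda)|\le B\tau^me^{-N}.$$
For $m=0$ this gives (14). The inequality $N^me^{-2N/3}\le(3/2)^mm!$ gives $\tau^me^{-N}\le(m!)^{3/2}(100r)^m$. Moreover, $a_m^2\le m^{3/2}r$ for $1\le m\le N$, and $m^m\le e^mm!$. Hence $|\partial_t^m\lambda|\le B(m!)^{3/2}(5r)^m$, and (15) follows.

For $m>N$, (10) gives
$$|\partial_t^m\bar\lambda|\le B(300\,r\,m^{3/2})^m\le B(m!)^{3/2}(1400r)^m.\qquad∎$$

### 3.2 Growth of the gain kernels

**Lemma 3.** *For $\lambda\in\mathcal A(a,B)$, equation (8) and its analogue for $l$ have continuous solutions of Gevrey order $3/2$ in $t$, with*
$$|k(x,y,t)|\le e^{\psi(x)},\qquad|l(x,y,t)|\le e^{\psi(x)}.\tag{16}$$
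*Their successive approximations converge uniformly in $(x,y,t)$ and $\lambda$. The kernels at time $t$ depend only on the values of $\lambda$ at times in $[t-1,t]$.*

**Proof.** As in abstract Cauchy–Kovalevskaya theorems, we let the Gevrey radius shrink with $x$. Put $E_m=e^\psi R^m$ and $\rho_m=\rho\,(\psi+m/2)$. We work in the Banach space of functions on $\mathcal T\times\mathbb R$ with continuous $t$-derivatives of all orders and finite norm
$$[k]=\sup_{m,x,y,t}\frac{|\partial_t^mk(x,y,t)|}{(m!)^{3/2}E_m(x)}.$$
By (15), the monotonicity of $R$ and Leibniz' rule, the $m$-th time derivative of the double integrand in (8) is at most
$$[k]\,(m!)^{3/2}E_m(x')\big((m+1)^{3/2}R(x')+4B\big).$$
Since $(m+1)^{3/2}\psi^{1/2}\le4(\psi+m/2)^2$, the choice of $\rho$ gives $(m+1)^{3/2}R\le\rho_m^2/4$. The choice of $\psi_0$ gives $4B\le\rho_m^2/4$.

The function $R/\sqrt\psi$ is nondecreasing, so $E_m'\ge\rho_mE_m$. As $\rho_m$ is also nondecreasing,
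$$\int_0^x(x-x')\rho_m^2E_m\,dx'=\int_0^x\!\!\int_0^z\rho_m^2E_m\,dx'dz\le\int_0^x\rho_mE_m\,dz\le E_m(x).$$
The section of $\Sigma(x,y)$ at $x'$ has length at most $2(x-x')$. Thus the integral operator in (8) has norm at most $1/2$. The free term has norm at most $Be^{-\psi_0}\le1/8$. Hence the Neumann series converges and $[k]\le1$. The proof for $l$ is identical.

Each iterate at time $t$ involves only finitely many of the functions $\partial_t^m\bar\lambda(\cdot,t)$. This proves the last assertion. ∎

### 3.3 Approximation by a neural operator

Write $\lambda^t(x,s)=\lambda(x,t-s)$, $(x,s)\in[0,1]^2$, for the recent history of the coefficient.

**Theorem 1 [DeepONet kernels from past samples].** *For all $B,B_x,\epsilon>0$ there is a DeepONet $\hat{\mathcal K}$ such that*
$$|\hat{\mathcal K}(\lambda^t)(x,y)-k(x,y,t)|\le\epsilon\qquad\text{on }\mathcal T\times\mathbb R$$
*for every $\lambda\in\mathcal A(a,B)$ that is $B_x$-Lipschitz in $x$.*

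**Proof.** These coefficients form a shift-invariant, bounded, equi-Lipschitz family that is closed under locally uniform limits. So their histories form a compact subset of $C([0,1]^2)$.

Each $\partial_t^m\bar\lambda(\cdot,t)$ is a bounded linear function of $\lambda^t$, since the derivatives can be put on the filter. Each iterate of (8) is therefore a continuous function of $\lambda^t$ with values in $C(\mathcal T)$. By Lemma 3, so is $k(\cdot,\cdot,t)$.

A continuous map from a compact subset of $C([0,1]^2)$ to $C(\mathcal T)$ is a uniform limit of branch–trunk networks that read finitely many point values [17, Theorem 5]. These networks are DeepONets [18]. ∎

## 4. Stabilization under Approximate Gain Feedback

The transformation $w=(I-K)u$ leaves the source $g=(I-K)((\lambda-\bar\lambda)u)$ in the target system. This source may be large near $x=1$. It is known to the controller, which can keep it from spreading to the left.

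For $z\in[0,1]$, let $G_z$ be the filter of Lemma 1 with order $\lceil\psi(z)\rceil$ and parameter $(50\psi'(z))^2$. Using the series that is familiar from flatness-based motion planning [19], define
$$H(z,t)=-\sum_{m\ge0}\frac{(1-z)^{2m+1}}{(2m+1)!}\,G_z^{(m)}(t),\qquad(\mathcal Cg)(t)=\int_0^t\!\!\int_0^1H(z,t-s)g(z,s)\,dz\,ds.\tag{17}$$
The functions $G_z$ are of Gevrey order $3/2$, uniformly in $z$, and are supported in $[0,1]$. So the series converges uniformly, and $\mathcal C$ is bounded from $\|\cdot\|_2$ to $\|\cdot\|_{2,\infty}$.

For a continuous kernel $\hat k$, the feedback law is
$$U(t)=\mathcal U_{\hat k}[u](t):=\int_0^1\hat k(1,y,t)u(y,t)\,dy+\mathcal C\big[(I-\hat K)((\lambda-\bar\lambda)u)\big](t).\tag{18}$$
The target system, with an input error $d$, is
$$w_t=w_{xx}+g,\qquad w(0,t)=0,\qquad w(1,t)=(\mathcal Cg)(t)+d(t).\tag{19}$$
Let $\mathcal Hg$ be its solution when $d=0$ and $w(\cdot,0)=0$.

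**Proposition 1 [weighted gain of the compensated target system].** *There is an absolute constant $A_0\ge1$, independent of $a$, $A$ and $B$, such that*
$$\|e^{-A_0\psi}\mathcal Hg\|_2\le\|e^{-\psi}g\|_2.\tag{20}$$

**Proof.** Extend $g$ by zero to $t<0$ and take the Fourier transform in time. Let $\kappa^2=i\omega$, with $\operatorname{Re}\kappa=\sqrt{|\omega|/2}$. The operator $\kappa^2-\partial_x^2$ has the two Green functions
$$P(x,z)=\frac{\sinh(\kappa\min\{x,z\})\,\sinh(\kappa(1-\max\{x,z\}))}{\kappa\sinh\kappa},\qquad Q(x,z)=-\mathbf 1_{x>z}\frac{\sinh(\kappa(x-z))}{\kappa}.$$
They satisfy
$$|P|\le Ce^{-|x-z|\operatorname{Re}\kappa},\qquad|Q|\le e^{|\kappa||x-z|},\qquad Q(x,z)-P(x,z)=Q(1,z)\frac{\sinh\kappa x}{\sinh\kappa}.$$
The transform of $H(z,\cdot)$ is $\mathsf G_z(\omega)Q(1,z)$. At frequency $\omega$, the operator $\mathcal H$ therefore has the integral kernel $(1-\mathsf G_z)P+\mathsf G_zQ$. By Plancherel's theorem and $\psi\ge1$, it suffices to bound each of these two terms by $Ce^{C\psi(x)-\psi(z)}$.

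*First term.* By (11), $|1-\mathsf G_z|\le e^{6\psi(z)}$. If $\psi(z)\le e\,\psi(x)$, this is at most $e^{20\psi(x)-\psi(z)}$.

Otherwise $1\le\int_x^z\rho\le\rho(z)(z-x)$, and there are two cases.

- If $|\omega|\le98\psi'(z)^2$, then (11) gives $|1-\mathsf G_z|\le(784/2500)^{\psi(z)}\le e^{-\psi(z)}$.
- If $|\omega|>98\psi'(z)^2$, then $(z-x)\operatorname{Re}\kappa\ge7\psi(z)$, and so $|(1-\mathsf G_z)P|\le Ce^{-\psi(z)}$.

*Second term.* Let $x>z$, and put $s=|\omega|/(50\psi'(z))^2$ and $\nu=\ln(\psi(x)/\psi(z))$. Then $\nu\ge\rho(z)(x-z)$, so $|\kappa|(x-z)\le50\psi(z)\nu s^{1/2}$. By (11),
$$|\mathsf G_zQ|\le\exp\big(\psi(z)(C+50\nu s^{1/2}-cs^{2/3})\big)\le\exp\big(C\psi(z)(1+\nu^4)\big).$$
Since $1+\nu^4\le Ce^\nu$, this is at most $e^{C\psi(x)}\le e^{(C+1)\psi(x)-\psi(z)}$. ∎

From now on $A=A_0+3$. Define $\mathcal D=(I-K)(\lambda-\bar\lambda)(I+L)$.

**Proposition 2 [equivalence with the target system].** *The operators $I-K$ and $I+L$ are inverse to each other on $L^2(0,1)$, with norms at most $1+e^{\psi(1)}$. For $d\in L^\infty_{\rm loc}$, a function $u$ solves (1) with $U=\mathcal U_k[u]+d$ if and only if $w=(I-K)u$ solves (19) with $g=\mathcal Dw$. Moreover, at each time,*
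$$\|e^{-\psi}\mathcal Dw\|\le\tfrac12\|e^{-A_0\psi}w\|.\tag{21}$$

**Proof.** First suppose that $\bar\lambda$ is smooth in $x$ and satisfies (15). Then (8) shows that the kernels are smooth, so (6) and (7) hold.

Write $(I-K)(I+L)=I+\Pi$. By (7), the Volterra operator $\Pi$ commutes with $\mathcal P$ on smooth functions that vanish at $x=0$. By (5), its kernel $\varpi$ solves (8) with zero coefficient. Iterating that equation gives $|\varpi|\le\sup|\partial_t^n\varpi|/(2n)!$. This tends to zero because $\varpi$ has Gevrey order $3/2$. So $\Pi=0$. Since the Volterra operator $I+L$ is invertible, its inverse is $I-K$.

For smooth compactly supported data in (3), the identities (7) give two rules.

- If $u$ has source $F$ and boundary value $U$, then $(I-K)u$ has source $(I-K)(F-\bar\lambda u)$ and boundary value $U-(Ku)(1,\cdot)$.
- If $w$ has source $g$ and boundary value $V$, then $u=(I+L)w$ has source $\bar\lambda u+(I+L)g$ and boundary value $V+(Lw)(1,\cdot)$.

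Both rules extend to all mild solutions by density.

For the actual $\bar\lambda$, extend it by zero to $x<0$ and mollify in $x$, using only values to the left of $x$. This preserves (15), which is the only bound on $\bar\lambda$ used in Lemma 3. For each $t$, all time derivatives of the mollified coefficients converge boundedly and in $L^1(0,1)$. Hence the iterates of (8), and then the kernels, converge uniformly on $\mathcal T$, with the uniform bound (16). The inverse relation and the two rules pass to the limit in (3). They give the stated equivalence, because $Lw=Ku$.

The norm bounds follow from (16). So do the estimates
$$\|e^{-(A_0+1)\psi}(I+L)w\|\le2\|e^{-A_0\psi}w\|,\qquad\|e^{-\psi}(I-K)f\|\le2\|f\|.$$
By (14), $|\lambda-\bar\lambda|\le Be^{-\psi_0}e^{-(A_0+1)\psi}$. Since $4Be^{-\psi_0}\le1/2$, (21) follows. ∎

To obtain a decay rate $\gamma\ge0$, we carry out the whole design for $\lambda+\gamma\in\mathcal A(a,B+\gamma)$ and apply
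$$U(t)=e^{-\gamma t}\,\mathcal U_{\hat k}[e^{\gamma\,\cdot}u](t).\tag{22}$$
This is (18) with $H(z,t)$ replaced by $e^{-\gamma t}H(z,t)$.

**Theorem 2 [main result: causal stabilization].** *Assume that $\sum1/a_n=\infty$, and let $B>0$ and $\gamma\ge0$. There are $M,\epsilon^*>0$, depending only on $a$, $B$ and $\gamma$, with the following property. Let $\lambda\in\mathcal A(a,B)$, and let $\hat k$ be continuous with $|\hat k-k|\le\epsilon^*$. Then, for every $u_0\in L^2(0,1)$, the closed loop (1), (22) has a unique solution, and*
$$\|u(t)\|+|U(t)|\le Me^{-\gamma t}\|u_0\|\qquad(t\ge0).\tag{23}$$
*The controller is causal for $\hat k=k$. For coefficients that are $B_x$-Lipschitz in $x$, it is also causal for the DeepONet kernel of Theorem 1.*

**Proof.** The function $e^{\gamma t}u$ solves (1) with coefficient $\lambda+\gamma$, so we may take $\gamma=0$. The constants $M_1,M_2$ below depend only on $a$ and $B$.

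First consider $U=\mathcal U_k[u]+d$ with $\|d\|_{2,\infty}<\infty$. Let $w^\circ$ be given by (3) with initial value $(I-K)u_0$, zero source and boundary value $d$. By Proposition 2, the closed loop is equivalent to
$$w=w^\circ+\mathcal Hg,\qquad g=\mathcal Dw^\circ+\mathcal{DH}g.$$
By (20) and (21), $\mathcal{DH}$ has norm at most $1/2$ for the norm $\|e^{-\psi}\cdot\|_2$. By causality, the same holds on every finite time interval. So the solution exists and is unique. By (4) and Proposition 2,
$$\|u\|_{\mathcal Z}\le M_1\big(\|u_0\|+\|d\|_{2,\infty}\big).$$

The law (18) corresponds to
$$d=((\hat K-K)u)(1,\cdot)-\mathcal C\big[(\hat K-K)((\lambda-\bar\lambda)u)\big].$$
This is a causal linear function of $u$, with $\|d\|_{2,\infty}\le M_2\epsilon^*\|u\|_{\mathcal Z}$. Take $\epsilon^*=1/(2M_1M_2)$. A second contraction argument, on $[0,\infty)$ and on finite intervals, gives existence, uniqueness and $\|u\|_{\mathcal Z}\le2M_1\|u_0\|$. The bound on $U$ follows from (18).

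For both stated choices of $\hat k$, the value $U(t)$ uses only $\lambda$ on $[t-2,t]$ and $u$ on $[t-1,t]\cap[0,\infty)$. ∎

**Remark 1.** The feedback does not need measurements of the derivatives of $\lambda$, since all derivatives fall on the filters. If $\lambda$ is measured only from $t=0$ on, one can apply $U=0$ until $t=2$. This changes only $M$.

## 5. Impossibility of Causal Stabilization beyond the Threshold

### 5.1 Outline of the construction

In this section $\sum1/a_n<\infty$. Fix $B>0$ and an interval $J=(x_-,x_+)\subset(0,1)$. We use the equation only in $J$.

- **Step 1.** We build coefficients in $\mathcal A(a,B)$ from small pulses at all scales. Each pulse can be switched on or off.
- **Step 2.** We build a weight that blows up at the boundary of $J$ and is almost affine on the scale of the pulses. Convergence of the series makes these two properties compatible.
- **Step 3.** At a near maximum of the weighted solutions, we switch one pulse. Its effect exceeds the maximum before any action from outside can cancel it.

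Let $\Omega\ge1$ be an absolute constant, to be fixed in the proof of Proposition 3, and put $D=20+8\Omega$. The number $\Lambda\ge1$ is then taken large, depending only on $a$, $B$ and $J$.

### 5.2 The pulses and the weight

For $q\ge1$ and integers $n\ge1$, set
$$\ell(q)=\sqrt q+\sum_{m\ge1}\ln\big(1+q^2/a_m^2\big),\qquad\ell_n=\ell(\sqrt n).$$
The function $\ell$ is increasing, and $\ell(q)/q^2$ is decreasing. Moreover,
$$\int_1^\infty\frac{\ell(q)}{q^2}\,dq\le2+\pi\sum_m\frac1{a_m}<\infty,\qquad\frac{\ell(q)}q\le\int_q^\infty\frac{\ell(s)}{s^2}\,ds\to0\quad(q\to\infty).\tag{24}$$

Fix $n$ and put $b_m=1/(n+a_m^2)$. The inequality $s/(1+s)\le\ln(1+s)$ gives $\sum_{m\ge1} b_m\le\ell_n/n$. Let $\chi_n$ be the indicator of $[-2\ell_n/n,2\ell_n/n]$, convolved with the uniform probability densities on all the intervals $[-b_m,b_m]$. Then $0\le\chi_n\le1$. It equals $1$ for $|t|\le\ell_n/n$ and vanishes for $|t|\ge3\ell_n/n$. Also, $|\chi_n^{(i)}|\le(n+a_m^2)^i$ for $i\le m$.

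With $\operatorname{sinc}s=(\sin s)/s$, define
$$\zeta_n(t)=e^{nt}\operatorname{sinc}^2(\Omega nt)\,\chi_n(t).$$
The $i$-th derivative of $\operatorname{sinc}^2$ is bounded by $2^i$. Leibniz' rule gives
$$|\zeta_n^{(m)}|\le e^{3\ell_n}\big((2+2\Omega)n+a_m^2\big)^m\le a_m^{2m}e^{(5+2\Omega)\ell_n}.\tag{25}$$
The last step uses Bernoulli's inequality and $m\ln(1+n/a_m^2)\le\ell_n$.

Let $\mathcal I$ be the set of integer triples $\iota=(n,i,j)$ with $n\ge\Lambda$ and with starting time $s_\iota:=j/n^2-3\ell_n/n>0$. With $\chi$ as in the proof of Lemma 1, set
$$\eta_\iota(x,t)=\epsilon_n\,\chi(nx-i)\,\zeta_n(t-j/n^2),\qquad\epsilon_n=e^{-(6+2\Omega)\ell_n},$$
$$\eta_\xi=\sum_{\iota\in\mathcal I}\xi_\iota\eta_\iota\qquad\text{for }\xi\in\{0,1\}^{\mathcal I}.\tag{26}$$

At most $7n\ell_n$ pulses of level $n$ are nonzero at a given point. By (25),
$$|\partial_t^m\eta_\xi|\le a_m^{2m}\sum_{n\ge\Lambda}21\,n\ell_ne^{-\ell_n}.$$
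Since $\ell_n\ge n^{1/4}$, this series converges, and so do the series for the mixed derivatives. For large $\Lambda$ we thus have
$$\eta_\xi\in C^\infty\cap\mathcal A(a,B),\qquad0\le\eta_\xi\le1.$$
The pulse $\eta_\iota$ vanishes for $t\le s_\iota$.

**Lemma 4 [a weight that blows up slowly].** *For large $\Lambda$ there is $\Phi\in C^1(J\times(0,\infty))$ with the following properties.*

*(i) For some $c_\Phi>0$,*
$$e^{\Phi(x,t)}\ge\frac{c_\Phi\, e^{-\Lambda t}}{\min\{\operatorname{dist}(x,\partial J),\,t\}}.$$

*(ii) Given $(x_1,t_1)$, put*
$$p=\Phi_x(x_1,t_1),\quad\mu=-\Phi_t(x_1,t_1),\quad q=\sqrt{p^2+\mu},\quad h=D\ell(q)/q^2,\quad\delta=30qh.$$
*Then $\mu\ge\Lambda$. The box of points $(x_1+X,t_1+T)$ with $|X|\le\delta$ and $|T|\le h$ lies in $J\times(0,\infty)$, and on this box*
$$\Phi(x_1+X,t_1+T)\le\Phi(x_1,t_1)+pX+\tfrac18q|X|-\mu T+1.\tag{27}$$

**Proof.** Put
$$\theta=\frac2{|J|}\int_0^\infty\frac{\ell(\sqrt{\Lambda+s^2})}{\Lambda+s^2}\,ds\le\frac2{|J|}\left(\frac{\ell(\sqrt\Lambda)}{\sqrt\Lambda}+\int_{\sqrt\Lambda}^\infty\frac{\ell(s)}{s^2}\,ds\right).$$
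By (24), we may assume that $\theta\le1/(1000D)$. Let $x_c$ be the midpoint of $J$, and solve
$$\sigma'=\theta\,\frac{\Lambda+\sigma^2}{\ell(\sqrt{\Lambda+\sigma^2})},\qquad\sigma(x_c)=0.$$
By the choice of $\theta$, the maximal interval of existence is exactly $J$.

Let $x\in J$, $q^2\ge\Lambda+\sigma(x)^2$ and $\delta=30D\ell(q)/q$. We claim that
$$[x-\delta,x+\delta]\subset J,\quad\text{and on this interval}\quad|\sigma-\sigma(x)|\le\frac q8,\quad\sigma'\le\frac{4\theta q^2}{\ell(q)}.\tag{28}$$
As long as $|\sigma-\sigma(x)|\le q/8$, we have $\sqrt{\Lambda+\sigma^2}\le2q$, which gives the bound on $\sigma'$. Over a distance $\delta$, that bound allows a change of at most $120\theta Dq<q/8$. This proves (28).

Let $\beta(t)=\sigma(x_+-t)$ for $0<t\le|J|/2$, and $\beta(t)=0$ afterwards. Define
$$\Phi(x,t)=\int_{x_c}^x\sigma(z)\,dz+\int_t^\infty\beta(s)^2\,ds-\Lambda t.$$
Both integrals are nonnegative. Taking $q^2=\Lambda+\sigma(x)^2$ in (28) gives $|\sigma(x)|\ge1/\operatorname{dist}(x,\partial J)-\sqrt\Lambda$. Integrating this bound, and using $\beta^2\ge\beta-1$, proves (i).

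In (ii) we have $p=\sigma(x_1)$ and $\mu=\Lambda+\beta(t_1)^2$. So (28) applies, with the same $q$, at $x_1$ and at $x_+-\min\{t_1,|J|/2\}$. The first application gives the spatial part of (27), and $\delta<1/2$. The second gives $t_1>\delta\ge h$, and $|\beta(t)-\beta(t_1)|\le4\theta D\le1$ for $|t-t_1|\le h$. Thus $|\beta(t)^2-\beta(t_1)^2|\le3q$ there. The error in the temporal part of (27) is therefore at most $3qh=\delta/10\le1$. ∎

### 5.3 Growth under every causal controller

Let $v_\xi\in C([0,\infty);L^2(J))$, $\xi\in\{0,1\}^{\mathcal I}$, be distributional solutions of
$$v_t=v_{xx}+\eta_\xi v\qquad\text{in }J\times(0,\infty).\tag{29}$$
Call the family *causal* if $v_\xi=v_{\xi'}$ on $[0,T]$ whenever $\xi_\iota=\xi'_\iota$ for all $\iota$ with $s_\iota<T$. Let $\Xi(\xi^0,T_0)$ be the set of $\xi$ that agree with $\xi^0$ at all $\iota$ with $s_\iota<T_0$.

We use the standard interior estimates for parabolic equations with a bounded potential [20, Chapter III]. Solutions of (29) satisfy uniform interior Hölder estimates. If $r\le1$ and $(x-r,x+r)\times(t-r^2,t)$ lies in the domain, then
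$$|v(x,t)|\le Cr^{-1/2}\sup_{t-r^2\le s\le t}\|v(s)\|_{L^2(J)}.\tag{30}$$

**Proposition 3 [causal families cannot decay fast].** *Let $\Lambda$ be large, let $(v_\xi)$ be a causal family, and let $\Xi=\Xi(\xi^0,T_0)$ with $T_0\ge0$. If*
$$\sup_{\xi\in\Xi}\ \sup_{t\ge T_0}\ e^{\Lambda t}\|v_\xi(t)\|_{L^2(J)}<\infty,$$
*then $v_{\xi^0}(T_0)=0$ in $J$.*

**Proof.** Replace $\Phi(x,t)$ by $\Phi(x,t-T_0)$. By (30) and Lemma 4(i),
$$S=\sup_{\xi\in\Xi}\ \sup_{J\times(T_0,\infty)}|v_\xi|e^{-\Phi}<\infty.$$
By continuity in time, it suffices to show that $S=0$. Suppose that $S>0$.

*Normalization.* Choose $\xi\in\Xi$ and $(x_1,t_1)$ at which $|v_\xi|e^{-\Phi}\ge S/2$. Multiply the whole family by one constant so that $Se^{\Phi(x_1,t_1)}=1$ and $v_\xi(x_1,t_1)\ge1/2$.

Take $p,\mu,q,h,\delta$ from Lemma 4, and use the coordinates $X=x-x_1$, $T=t-t_1$. Note that $|p|\le q$, $q^2\ge\Lambda$, $q^2h\ge20$ and $h\le1/60$. By (27), every member of the family with index in $\Xi$ satisfies
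$$|v(X,T)|\le\exp\big(pX+\tfrac18q|X|-\mu T+1\big)\qquad(|X|\le\delta,\ |T|\le h).\tag{31}$$
In particular, $|v_\xi|\le e^4$ for $|X|\le1/q$ and $|T|\le1/q^2$. After rescaling, the Hölder estimate gives an absolute $r_0\in(0,1)$ such that
$$v_\xi\ge1/4\qquad\text{for }|X|\le r_0/q,\quad|T|\le r_0/q^2.\tag{32}$$

*Switching one pulse.* Let $n=\lceil q^2\rceil$, $i=\lfloor nx_1\rfloor$, $j=\lfloor n^2t_1\rfloor$ and $\iota=(n,i,j)$. Since $\ell(s)/s^2$ decreases, $\ell_n/n\le\ell(q)/q^2$ and $\ell_n\le2\ell(q)$. Hence $\eta_\iota$ is supported in $|X|\le1/n$, $|T|\le h/2$. In particular $s_\iota>t_1-h>T_0$.

Changing the entry $\xi_\iota$ therefore gives another element $\xi'\in\Xi$. With the appropriate sign, $w=\pm(v_{\xi'}-v_\xi)$ solves
$$w_t=w_{xx}+\eta_{\xi'}w+\eta_\iota v_\xi.$$
By causality, $w=0$ at $T=-h$.

In the box, write $w=w_1+w_2$, where both terms vanish at $T=-h$. The function $w_1$ has the source $\eta_\iota v_\xi$ and vanishes at $X=\pm\delta$. The function $w_2$ has no source and has the lateral values of $w$. We estimate $w_1$ at the point $Z=(-2ph,h)$ in two ways.

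*Upper bound.* By (31),
$$|w(Z)|\le2\exp\big(-2p^2h+\tfrac14q^2h-\mu h+1\big)=2e\cdot e^{-p^2h-3q^2h/4}.$$
On $X=\pm\delta$, (31) gives $|w|\le2e\cdot e^{35q^2h}$. The function
$$4e\cdot e^{35q^2h}\,e^{-2q\delta}\cosh(2qX)\,e^{5q^2(T+h)}$$
is a supersolution that dominates $|w_2|$ on the parabolic boundary of the box. At $Z$ it is at most $4e\cdot e^{(35-60+4+10)q^2h}=4e\cdot e^{-11q^2h}$. Hence
$$w_1(Z)\le Ce^{-p^2h}e^{-3q^2h/4}.\tag{33}$$

*Lower bound.* We have $w_1(Z)=\iint\mathcal G\,\eta_\iota v_\xi\,dX\,dT$, where $\mathcal G$ is the Dirichlet Green function of $\mathcal P-\eta_{\xi'}$ in the box, observed at $Z$. The corresponding free heat kernel is
$$\Gamma=\frac{e^{-(X+2ph)^2/(4(h-T))}}{\sqrt{4\pi(h-T)}}=\Gamma_0\sqrt{\frac h{h-T}}\,\exp\Big(-pX-p^2T-\frac{(X+2pT)^2}{4(h-T)}\Big),\tag{34}$$
where $\Gamma_0=(4\pi h)^{-1/2}e^{-p^2h}\ge e^{-p^2h}$.

Since $0\le\eta_{\xi'}\le1$, the maximum principle gives $\mathcal G\le e^{2h}\Gamma$. It also bounds $\mathcal G$ from below by $\Gamma$ minus its two mirror images in the lines $X=\pm\delta$. The point $Z$ and the support of $\eta_\iota$ are at distance at least $28qh$ from these lines. On that support, each image is therefore at most $e^{-(28qh)^2/(2h)}\Gamma$, and so
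$$\Gamma/2\le\mathcal G\le2\Gamma.$$

Put $T'=t-j/n^2$, so that $|T'-T|\le n^{-2}$. We split the support of $\eta_\iota$ into two parts.

- On the part $|T'|\le r_0/(2n)$, (32) applies if $\Lambda$ is large. There $\chi_n(T')=1$ and $e^{nT'}\ge1/e$, and (34) gives $\Gamma\ge c\Gamma_0$.
- On the rest, (31) and (34) give $\Gamma|v_\xi|\le C\Gamma_0e^{-q^2T}$. Since $|n-q^2|\le1$, we also have $e^{nT'}\le Ce^{q^2T}$. These two exponentials cancel.

Integrating in $X$ and substituting $s=\Omega nT'$, we obtain
$$w_1(Z)\ge\frac{\epsilon_n\Gamma_0}{\Omega n^2}\left(c\int_{|s|\le\Omega r_0/2}\operatorname{sinc}^2s\,ds-C\int_{|s|>\Omega r_0/2}\operatorname{sinc}^2s\,ds\right).$$
The constants $c$, $C$ and $r_0$ do not depend on $\Omega$ or $\Lambda$. We fix $\Omega$ so large that the bracket is positive. Then
$$w_1(Z)\ge c\,q^{-4}e^{-(12+4\Omega)\ell(q)}e^{-p^2h}.\tag{35}$$

*Conclusion.* We have $3q^2h/4=(15+6\Omega)\ell(q)$. So (33) and (35) give
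$$e^{3\sqrt q}\le e^{3\ell(q)}\le Cq^4.$$
For large $\Lambda$, this is false for every $q\ge\sqrt\Lambda$. Hence $S=0$. ∎

**Theorem 3 [main result: impossibility].** *Assume that $\sum1/a_n<\infty$. Let $B>0$, and let $J\subset(0,1)$ be a nonempty open interval. There is $\Lambda>0$ with the following property. For every $\lambda_0\in\mathbb R$, every causal controller and every $u_0$ that is nonzero in $L^2(J)$, there is $\eta\in C^\infty\cap\mathcal A(a,B)$ such that the solution of (1) with $\lambda=\lambda_0+\eta$ satisfies*
$$\limsup_{t\to\infty}\ e^{(\Lambda-\lambda_0)t}\|u(t)\|_{L^2(J)}=\infty.\tag{36}$$

**Proof.** Let $u_\xi$ be the controlled solution for $\lambda=\lambda_0+\eta_\xi$. The functions $v_\xi=e^{-\lambda_0t}u_\xi$ form a causal family.

Start with $T_0=0$ and any $\xi^0$, so that $v_{\xi^0}(T_0)\ne0$. Suppose that $v_{\xi^m}(T_m)\ne0$. By Proposition 3, there are $\xi^{m+1}\in\Xi(\xi^m,T_m)$ and $T_{m+1}>T_m$ with
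$$e^{\Lambda T_{m+1}}\|v_{\xi^{m+1}}(T_{m+1})\|_{L^2(J)}\ge m+1.$$

These choices are consistent, so some $\xi$ belongs to all the sets $\Xi(\xi^m,T_m)$. By causality, $e^{\Lambda T_m}\|v_\xi(T_m)\|_{L^2(J)}\ge m$ for every $m$. Since $v_\xi$ is continuous in time, $T_m\to\infty$. Take $\eta=\eta_\xi$. ∎

For $\lambda_0=\Lambda$, (36) gives an unbounded trajectory with $\lambda\in\mathcal A(a,\Lambda+B)$. For $\lambda_0=0$, it shows that arbitrarily small smooth coefficients rule out both arbitrarily fast and finite-time causal stabilization. The proof uses no boundary condition, so further actuators outside $J$ do not help. It also shows that no choice of controller removes all restrictions on size and speed of variation, such as the one in [9].

Theorems 2 and 3 together answer the problem of Section 2.

**Corollary 1.** *The following are equivalent.*

1. *$\sum_n1/a_n=\infty$.*
2. *For all $B,\gamma>0$, a linear causal controller achieves (23) uniformly on $\mathcal A(a,B)$.*
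3. *For every $B>0$, there are a causal controller and an initial state $u_0\neq0$ such that $\sup_t\|u(t)\|<\infty$ for each $\lambda\in\mathcal A(a,B)$.*

## 6. Examples

**Gevrey and logarithmic classes.** The Gevrey class of order $s\ge2$ corresponds to $a_n=c_0n^{s/2}$ with $c_0\ge1$, and lower orders are contained in order two. Causal stabilization is thus possible exactly for $s\le2$. On the finer scale $a_n=n(\ln(en))^b$, $b\ge0$, it is possible exactly for $b\le1$.

**A stabilizable plant with no exact transformation.** Take $a_n=n\ln(en)$ and
$$\lambda(x,t)=\phi(t)\mathbf 1_{x>1/2},\qquad\phi(t)=\sum_{j\ge1}e^{-5j}\cos\big(a_j^2(t-1)\big).$$
For $j>n$ we have $(a_j/a_n)^{2n}\le(j/n)^{4n}\le e^{4j}$. Hence $\lambda\in\mathcal A(a,1)$, and Theorem 2 applies. For even $n$ we have $|\phi^{(n)}(1)|\ge e^{-5n}a_n^{2n}$ $(n\ge2)$, so $\phi$ is not of Gevrey order two near $t=1$.

Suppose that an operator $I+L$ with bounded kernel maps solutions of the heat equation that vanish at $x=0$ to solutions of $u_t=u_{xx}+\lambda u$. The image of $w=x$ satisfies $u=x+O(x^2)$. By odd reflection and analyticity in $x$, we get $u=x$ for $x\le1/2$.

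Put $E(t)=\exp(-\int_0^t\phi)$. The functions $u$ and $u_x$ are continuous across $x=1/2$. So $v=Eu$ solves the heat equation for $x>1/2$, with $v=E/2$ and $v_x=E$ at $x=1/2$. The function $z=v_x-2v$ vanishes there and extends by odd reflection to a solution of the heat equation. Hence $z_x(1/2,\cdot)=E'/2-2E$ is locally of Gevrey order two. Then so are $E$ and $\phi=-E'/E$, which is a contradiction. For this plant, approximate kernels succeed although no exact transformation to the heat equation exists.

## 7. Conclusion

For the classes (2), causal boundary stabilization of the reaction–diffusion equation is possible for every $B$ exactly when $\sum1/a_n=\infty$. This is the Denjoy–Carleman condition for the square roots of the derivative bounds. A condition of the same form appears in Täcklind's uniqueness theorem for the heat equation [21]. Approximate backstepping kernels reach this threshold, and no causal controller passes it. The guaranteed overshoot in Theorem 2 is very large, and we make no claim that it is optimal or practical. Output feedback and higher space dimensions are not treated here.
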